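\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\def\Br{{\mathrm{Br}}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CP{{\mathbb{CP}}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\ab{{\mathrm{ab}}}
\newcommand\sg[1]{{\left<{#1}\right>}}

\begin{document}

\title[The Coxeter quotient for an arbitrary degeneration]
{The Coxeter quotient of the fundamental group of a Galois cover,
for an arbitrary degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

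\begin{abstract}
Amram, Teicher and Vishne computed the Coxeter quotient attached to one
degeneration of the surface $\T\times\T$. We compute it for every
degeneration of a smooth surface of degree at least $5$ to a reduced union
of planes, no three through a line.

The proof also determines the group of which it is a quotient, namely the
fundamental group of the complement of the branch curve. We give one
presentation for this group, with no ampleness assumption, and show that it
is valid if and only if the surface is neither a hypersurface nor a scroll.
\end{abstract}

\maketitle

\section{Overview}\label{overview}

Let $X\subset\CP^N$ be a smooth surface of degree $n$ which spans $\CP^N$,
and let $S$ be the branch curve of a generic projection $f\colon X\to\CP^2$.
The group $G=\pi_1(\C^2-S)$ is generated by the meridians of $S$, which the
monodromy $\psi\colon G\to S_n$ sends to transpositions. Let $\tilde\pi_1$ be
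the quotient of $G$ by the squares of the meridians. The kernel of
$\tilde\pi_1\to S_n$ is the fundamental group of the affine part of the Galois
cover $X_{\mathrm{Gal}}$ \cite{MT}.

When $X$ degenerates to a union of planes $X_0$, the standard generators of
$G$ come in pairs $\Gamma_j,\Gamma_{j'}$, one pair for each double line.
Identifying the members of each pair in $\tilde\pi_1$ gives the
\emph{Coxeter quotient} $C$, with an exact sequence
$$1\longrightarrow K_C\longrightarrow C\longrightarrow S_n\longrightarrow 1 .$$
This group was introduced by Amram, Teicher and Vishne \cite{ATV}. For an
elliptic curve $\T$ and a degeneration of $\T\times\T\subset\CP^8$ to $18$
planes, they proved that $C=S_{18}\ltimes K_C$, where $K_C$ is a central
extension of $\Z^{34}$ by $\Z$. They also asked to what extent $K_C^{\ab}$ is
governed by $\pi_1(X_0)$ for other surfaces.

Later work took two directions. Many individual surfaces were treated by
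braid monodromy; see \cite{ATV2} for $\pi_1(X_{\mathrm{Gal}})$ when
$X=\T\times\T$, and \cite{MAG} for a recent example. Friedman and Teicher
\cite{FT} proved that $G$ is virtually solvable under combinatorial conditions
on a degeneration.

In the other direction, one imposes the expected relations and studies the
quotient. Call two meridians \emph{disjoint} if their transpositions are
disjoint, and \emph{adjacent} if the transpositions share exactly one letter.
Let $J\subset G$ be the normal subgroup generated by the commutators of
disjoint meridians. Auroux, Donaldson, Katzarkov and Yotov \cite{ADKY} studied
$G/J$, and conjectured that $J=1$ for high multiples of a polarization. It is
known that $J=1$ for complete intersections with $N\ge4$ \cite{Ro}, while for
$N=3$ the group $G$ is the braid group $\Br_n$, with the half-twists as
meridians \cite{Mo}. Liedtke \cite{Li} computed, for sufficiently ample
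embeddings, the quotient of $\tilde\pi_1$ in which disjoint meridians commute
and adjacent ones satisfy the braid relation.

We need Liedtke's construction \cite[Section 2]{Li}. For a group $P$, let
$\cK(P,n)$ be the kernel of the product map $P^n\to P^{\ab}$. Write $P=F/F_0$
with $F$ free. Then $\tilde\cK(P,n)$ is the quotient of $\cK(F,n)$ by the
normal closure of the elements $(r,r^{-1},1,\dots,1)$, $r\in F_0$, and their
permutations. It does not depend on the presentation, it is a central
extension of $\cK(P,n)$ by $H_2(P,\Z)$, and its abelianization is
$(P^{\ab})^{n-1}$.

\begin{theorem}\label{main}
Suppose that $n\ge5$ and that $X$ degenerates to a reduced union of planes, no
three through a line. Let $\Pi_0$ be the quotient of $\pi_1(X)$ by the
vanishing cycles of the double lines. Then
$$C\cong S_n\ltimes\tilde\cK(\Pi_0,n).$$
In particular, $K_C$ is a central extension of
$\Ker(\Pi_0^{\,n}\to\Pi_0^{\ab})$ by $H_2(\Pi_0,\Z)$.
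\end{theorem}

Nothing is assumed about the points where several planes meet. The theorem of
\cite{ATV} is the case $n=18$, $\Pi_0=\Z^2$. The statement fails for $n=4$
(Remark~\ref{veronese}).

We deduce Theorem~\ref{main} by working in $G$, before any identification is
made. Let $R\subset X$ be the ramification curve and $H$ the preimage of the
line at infinity. Put $\Pi=\pi_1(X-(R\cup H))$, and let $\kappa\in\Pi$ be the
meridian of $R$, which is central. Regard $\Pi\wr S_n$ as a group of monomial
matrices. For $i\ne j$ and $g\in\Pi$, let $w_{ij}(g)$ be the matrix with
underlying permutation $(i\,j)$, with $g$ in position $(i,j)$, with
$\kappa g^{-1}$ in position $(j,i)$, and with its other nonzero entries equal
to $1$. These matrices form a conjugacy class $Q$. Define
$$\cA_n(\Pi,\kappa)=\sg{\,[q],\ q\in Q\ \middle|\
[q]\,[q']\,[q]^{-1}=[qq'q^{-1}]\,}.$$

\begin{theorem}\label{presG}
Let $n\ge5$. Then $G/J\cong\cA_n(\Pi,\kappa)$. Moreover $J=1$, so that this is
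a presentation of $\pi_1(\C^2-S)$ itself, if and only if $N\ge4$ and $X$ is not
a scroll.
\end{theorem}

Here a scroll is a surface covered by lines. Theorem~\ref{presG} needs no
degeneration. It gives the exact range of the commutation conjectured in
\cite{ADKY}, which includes embeddings with trisecant lines such as
$\T\times\T\subset\CP^8$. For scrolls we determine $C$ and $G/J$, but not $G$.

Sections~\ref{sec:cox} and~\ref{sec:trans} identify $G/J$.
Section~\ref{sec:tangent} contains the projective geometry used in
Section~\ref{sec:pres} to prove the commutation relations. In
Section~\ref{sec:struc} we compute $C$ and return to the question of
\cite{ATV}.

\section{The Coxeter quotient associated to a degeneration}\label{sec:cox}

By \cite[Theorem 1.1]{CF}, for every smooth $X$ the curve $R$ is smooth and
irreducible, and $S$ is irreducible with only nodes and cusps. Over a node lie
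two simple ramification points, and over a cusp one double ramification point.
In particular the meridians form one conjugacy class $M\subset G$. We write
$M_{ij}$ for the set of those which map to $(i\,j)$. It is nonempty, since a
transitive group generated by transpositions is $S_n$.

The stabilizer $G_i\subset G$ of the $i$th sheet is the fundamental group of
$X-(f^{-1}(S)\cup H)$. It maps onto $\Pi$, and the kernel $N_i$ is generated by
the meridians which fix $i$. The next statement is a form of the weak
Lefschetz theorem of Nori \cite{No}.

\begin{prop}\label{central}
The centralizer in $G_1$ of any $a\in M_{12}$ maps onto $\Pi$. The meridians
$\kappa$ of $R$ and $\eta$ of $H$ are central in $\Pi$, and
$\Pi/\sg{\kappa,\eta}=\pi_1(X)$.
\end{prop}
\begin{proof}
The Gauss map of $X$ is finite \cite{Za}, so $R\sim K_X+3H$ is ample and moves
without base points. By \cite[Theorem 1.1]{FL}, the fundamental group of
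$R'-(R\cup H)$ maps onto $\Pi$ for a general $R'\in|R|$. We may take $R'$ in a
tubular neighborhood of $R$. Hence $\Pi$ is generated by loops in a thin circle
bundle over $R$, from which we may remove the fibres over infinity and over the
singular points of $S$. The images of these loops lie in a circle bundle over
the smooth part of $S$, so they commute with its fibre, which is a meridian.
The first claim follows by conjugation. As $a^2$ maps to $\kappa$, this element
is central. The same argument with $|H|$ applies to $\eta$.
\end{proof}

By a \emph{degeneration} we mean a flat family
$\cX\subset\CP^N\times\mathbb D$ over a small disc, with smooth fibres $X_t$
for $t\ne0$, such that $X_0$ is a reduced union of planes, no three through a
line. We put $X=X_t$ for a general $t$, and let $L_1,\dots,L_m$ be the double
lines of $X_0$.

Let $\ell\subset\CP^2$ be a general line. Its preimage in $X_0$ consists of $n$
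lines, each mapping isomorphically to $\ell$, with one node on each $L_j$. In
$X$ this node becomes an annulus, which covers a small disc in $\ell$ with two
branch points. Their meridians are $\Gamma_j$ and $\Gamma_{j'}$, and the core
$\delta_j$ of the annulus is the \emph{vanishing cycle} of $L_j$. Thus
$$C=G/\sg{\Gamma_j^2,\ \Gamma_j^{-1}\Gamma_{j'}},\qquad
\Pi_0=\pi_1(X)/\sg{\delta_1,\dots,\delta_m},$$
where normal closures are understood. Since $\prod\Gamma_j\Gamma_{j'}=1$ in
$C$, this group is also a quotient of $\bar G=\pi_1(\CP^2-S)$.

\begin{prop}\label{Pi0}
Let $\Theta\subset X_0$ be a finite set outside which the family is either
smooth or locally of the form $xy=t^k$. Then $\Pi_0\cong\pi_1(\cX-\Theta)$. The
group $\pi_1(X_0)$ is the quotient of $\Pi_0$ by the fundamental groups of the
links in $\cX$ of the points of $\Theta$.
\end{prop}
\begin{proof}
We have $\pi_1(\cX-X_0)=\Z\ltimes\pi_1(X)$. By van Kampen's theorem, passing to
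$\cX-\Theta$ kills the meridians of the planes and the $\delta_j$. The curve
$f^{-1}(\ell)$ carries $\pi_1(X)$, and its monodromy is a product of Dehn twists
along the $\delta_j$. So killing the $\delta_j$ gives $\Z\times\Pi_0$. The
meridians of the two planes through $L_j$ differ by a power of $\delta_j$, so
all the meridians become the generator of $\Z$. This proves the first claim.
Finally, $\cX$ retracts to $X_0$, and it is normal because $X_0$ is reduced, so
its links are connected.
\end{proof}

\section{Presentations via weighted transpositions}\label{sec:trans}

The definition of $\cA_n(\Pi,\kappa)$ makes sense for any group $\Pi$ with a
central element $\kappa$. For $\kappa=1$ and generators of order $2$, groups of
this kind were studied in \cite{RTV}, \cite{Li} and \cite{Si}. We assume
$n\ge5$. Elements of $Q$ with disjoint indices commute, and for distinct
$i,j,k$ we have
\begin{gather}
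w_{ij}(g)=w_{ji}(\kappa g^{-1}),\label{flip}\\
w_{ij}(g)\,w_{jk}(h)\,w_{ij}(g)^{-1}=w_{ik}(gh)
=w_{jk}(h)^{-1}\,w_{ij}(g)\,w_{jk}(h).\label{triple}
\end{gather}
In particular, adjacent generators of $\cA_n(\Pi,\kappa)$ satisfy the braid
relation. The kernel of $\cA_n(\Pi,\kappa)\to\Pi\wr S_n$ acts trivially on the
generators, so it is central.

\begin{rem}\label{generate}
Let $Q'\subset Q$ contain $w_{1j}(1)$ for all $j\ge2$, and be closed under
conjugation by its elements and their inverses. Then
$Q'=\{w_{ij}(g): g\in A\}$ for a subgroup $A$ containing $\kappa$.
\end{rem}
\begin{proof}
Let $A_{ij}=\{g: w_{ij}(g)\in Q'\}$. Conjugation gives
$A_{ij}A_{jk}\subset A_{ik}$ and $A_{ji}^{-1}A_{jk}\subset A_{ik}$. It follows
that $1\in A_{jk}$ whenever $k\ge2$, and then that these sets all equal one
subgroup $A$. By \eqref{flip}, $\kappa\in A_{21}A_{13}\subset A$ and
$A_{k1}=\kappa A=A$.
\end{proof}

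\begin{rem}\label{quotient}
Adding the relation $[w_{ij}(g)]=[w_{ij}(g')]$ to $\cA_n(\Pi,\kappa)$ gives
$\cA_n(\Pi/\sg{g^{-1}g'},\kappa)$.
\end{rem}
\begin{proof}
Repeated use of \eqref{triple} gives $[w_{kl}(hgh')]=[w_{kl}(hg'h')]$ for all
$k\ne l$ and $h,h'\in\Pi$. So two generators are identified whenever their
weights agree in the quotient, and the defining relations correspond.
\end{proof}

\begin{prop}\label{stable}
There is an isomorphism $G/J\cong\cA_n(\Pi,\kappa)$ which takes the meridians
onto the generators $[q]$.
\end{prop}
\begin{proof}
Lifting loops to $X-(R\cup H)$ defines a homomorphism
$\Psi\colon G\to\Pi\wr S_n$, once the points of the base fibre are joined by
paths. It maps $M$ into $Q$, so it kills $J$. We join $1$ to $j$ by the lift of
an element of $M_{1j}$. Then Remark~\ref{generate} applies to $\Psi(M)$, and
$A=\Pi$ because $G_1\to\Pi$ is onto. Thus $\Psi(M)=Q$.

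The van Kampen relations all say that one meridian is a conjugate of another.
So $G$ is presented by the set $M$ and the relations $m''=mm'm^{-1}$ which hold
in it. The same is then true of $G/J$ and the image $\bar M$ of $M$. It remains
to prove that $\Psi$ is injective on $\bar M_{12}$.

We first show that $N_1\cap N_2$ centralizes $\bar M_{12}$. Choose
$c_{k,k+1}\in\bar M_{k,k+1}$ for $k=1,2,3$, and put
$$c_{13}=c_{23}c_{12}c_{23}^{-1},\quad c_{24}=c_{34}c_{23}c_{34}^{-1},\quad
c_{14}=c_{34}c_{13}c_{34}^{-1}.$$
Since $c_{12}$ and $c_{34}$ commute, $c_{kr}=c_{lr}c_{kl}c_{lr}^{-1}$ whenever
$k<l<r\le4$. Fix a letter $h$. For $k<l\le4$, both different from $h$,
conjugation by $c_{kl}$ is a bijection $\bar M_{kh}\to\bar M_{lh}$. These
bijections are compatible, because $c_{lr}$ centralizes $\bar M_{kh}$. They
identify the sets $\bar M_{kh}$ ($k\le4$, $k\ne h$) with a single set $E_h$.

Let $m\in M_{ij}$ act on $E=\bigsqcup_hE_h$ as follows. It fixes $E_h$
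pointwise for $h\ne i,j$. It exchanges $E_i=\bar M_{ki}$ and $E_j=\bar M_{kj}$
by conjugation, for any $k\le4$ different from $i,j$. The choice of $k$ is
immaterial, since $m$ commutes with $c_{kl}$ if $l$ is another choice. Thus a
meridian which fixes $k\le4$ acts trivially on $E_k$, and acts by conjugation on
$E-E_k=\bigsqcup_h\bar M_{kh}$.

Consider a relation $m''=mm'm^{-1}$. If $m$ and $m'$ are disjoint, then $m''$
and $m'$ act alike and commute with $m$. Otherwise the relation involves at
most three letters, and it holds on $E$ because some $k\le4$ is fixed by all
three meridians. Therefore $G$ acts on $E$. On $E_2=\bar M_{12}$ the group $N_2$
acts trivially and $N_1$ acts by conjugation. Hence $N_1\cap N_2$ centralizes
$\bar M_{12}$.

Now let $a,a'\in M_{12}$ with $\Psi(a)=\Psi(a')$, and write $a'=gag^{-1}$.
Replacing $g$ by $ga$ if necessary, we may assume that $g$ fixes $1$ and $2$.
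By Proposition~\ref{central} we may further assume that $g\in N_1$. The first
diagonal entry of $\Psi(g)$ is then trivial. Since $\Psi(g)$ commutes with
$\Psi(a)$, so is the second. Thus $g\in N_1\cap N_2$, and $a=a'$ modulo $J$.
\end{proof}

\section{Tangent hyperplane sections}\label{sec:tangent}

In this section $N\ge4$ and $n\ge5$. Fix a general $5$-dimensional space $V$ of
linear forms. It defines an immersion $X\to\CP^4$ with finitely many double
points and with finite Gauss map. A general net in $V$ defines a generic
projection. A point of $\PP(V)$ is regarded both as a hyperplane of $\CP^4$ and
as the divisor it cuts on $X$, which we call a \emph{section}. The base scheme
of a pencil $\Lambda\subset V$ is denoted by $Z_\Lambda\subset X$.

Let $x\in X$ be general, and let $\Lambda_x$ be the pencil of sections singular
at $x$. The second fundamental form is injective on $\Lambda_x$, since otherwise
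the surface would be developable or lie in a hyperplane \cite{GH}. So in
suitable affine coordinates $(z_1,z_2,\phi,\chi)$ centered at $x$, the surface
is a graph
$$(\phi,\chi)=\Phi(z)=\Phi_2(z)+\Phi_3(z)+\cdots,$$
where $\Phi_i=(\phi_i,\chi_i)$ is homogeneous of degree $i$, and
$$\Phi_2=(z_1^2,z_2^2)\quad\text{(type I)}\qquad\text{or}\qquad
\Phi_2=(z_1z_2,z_2^2)\quad\text{(type II)}.$$
We have $\Lambda_x=\sg{\phi,\chi}$. A scroll is of type II, with the $z_1$-axis
as its line through $x$. By the Hodge index theorem its lines have square $0$,
so they are the fibres of a ruling.

\begin{prop}\label{irred}
No component of a general member of $\Lambda_x$ lies in a plane, except for the
line through $x$ when $X$ is a scroll. In particular $Z_{\Lambda_x}$ is finite
apart from that line, and a general tangent line at $x$ meets $X$ only at $x$.
\end{prop}
\begin{proof}
By biduality, a general tangent section has a single singular point, which is a
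node at $x$. If the section is irreducible, it spans its hyperplane. Otherwise
it is $A+B$, with $A,B$ smooth and irreducible and $A\cdot B=1$. Both curves
pass through a general point, so $A^2,B^2\ge0$. We have $A^2B^2\le1$ by the
Hodge index theorem, and $A^2+B^2=n-2\ge3$. So we may assume $A^2=0$, and then
$A$ is a line. If $B$ were planar, $A$ would move in a linear pencil and $B$
would be rational. But a smooth plane curve of degree $n-1\ge4$ is not rational.
\end{proof}

We next describe the non-reduced sections. Each one gives a curve in the
conormal threefold of $X$, which the generically finite map to $\PP(V)$
contracts. So they form a set of dimension at most $1$.

Suppose that this set contains an irreducible curve $\Xi$. Consider an
irreducible family of pairs $(\xi_t,B_t)$, where $\xi_t\in\Xi$ and $B_t$ is a
multiple component of $\xi_t$, parametrized birationally by a smooth projective
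curve $T$. The curve $B_t$ moves, because the Gauss map is finite. So it passes
through a general point, where the quadratic part of $\xi_t$ is a nonzero
square. In particular $B_t$ has multiplicity exactly $2$.

By Bertini's theorem $\Xi$ is not a line. Hence $\xi_t,\dot\xi_t,\ddot\xi_t$ are
independent for general $t$. It also follows that no point $p$ lies on all the
$B_t$, since $\Xi$ would then be the pencil of sections singular at $p$. Finally
$\dot\xi_t$ vanishes wherever $\xi_t$ is singular along $B_t$, so $B_t$ lies in
the plane $P_t=\{\xi_t=\dot\xi_t=0\}$.

\begin{prop}\label{unique}
At most one such pair $(\xi,B)$ passes through a general point of $X$.
\end{prop}
\begin{proof}
In type II the pencil of quadratic forms contains only one square. So suppose
that $X$ is of type I, with two pairs $(\xi_t,B_t)$ and $(\xi'_{t'},B'_{t'})$
through $x$, from families $T$ and $T'$. There can be no third pair. The two
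curves are tangent to the coordinate axes. No hyperplane contains both, for it
would belong to $\Lambda_x$ and its quadratic part would vanish on both axes.
Hence $P_t\cap P'_{t'}=\{x\}$ and $B_t\cdot B'_{t'}=1$.

Fix a general $t$. If the two families are distinct, each has one member through
a general point and no base point. They are then fibrations, and $(t,t')$ are
local coordinates at every point of $B_t$. If the families coincide, then
$B_t^2=1$ and the incidence surface is a finite double cover of $X$. In this
case $(t,t')$ are local coordinates at $B_t\cap B_{t'}$ for every $t'\ne t$.

At any of these points, let $\mathbf x(t,t')\in V^*$ be a local lift of the
immersion. The mixed term of the second fundamental form vanishes, so
$\mathbf x_{tt'}=\alpha\mathbf x_t+\beta\mathbf x_{t'}+\gamma\mathbf x$ with
holomorphic coefficients. Differentiating the identity $\dot\xi_t(\mathbf x)=0$,
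we find that the function
$$\varphi=\ddot\xi_t(\mathbf x)=-\dot\xi_t(\mathbf x_t)$$
satisfies $\varphi_{t'}=\alpha\varphi$. It is not identically zero on $B_t$,
since in type I the curve $B_t$ is not a line. So it vanishes at none of these
points. If the families are distinct, the hyperplane $\ddot\xi_t$ misses $B_t$,
which is absurd.

If the families coincide, $t'\mapsto B_t\cap B_{t'}$ is a birational map
$T\to B_t$, and $\deg B_t$ is the order of $\varphi$ at $t'=t$. The curve $\Xi$
spans $\PP(V)$, because the planes $P_t$ have no common point. As $t$ is general,
no hyperplane of $\PP(V)$ meets $\Xi$ at $t$ with multiplicity above $4$. The
function $s\mapsto\xi_s(\mathbf x(t,t'))$ has double zeros at $t$ and $t'$. For
$s,t'$ near $t$ it is therefore $(s-t)^2(s-t')^2$ times a unit. So $\varphi$ has
order $2$, and $\deg B_t=2$. The Hodge index theorem gives
$n=n\,B_t^2\le4$, a contradiction.
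\end{proof}

\begin{cor}\label{nonred}
The set of non-reduced sections contains at most one irreducible curve $\Xi$. A
general $\xi\in\Xi$ has the form $2B+A$, where $A+B$ is reduced and
$A\cap B\ne\emptyset$. Here $B$ is a smooth irreducible plane curve which avoids
the double points of the immersion.
\end{cor}
\begin{proof}
By Proposition~\ref{unique}, the multiple components are the fibres of a single
fibration. General fibres are smooth and have disjoint images in $\CP^4$, so
only one of them lies in the plane $\{\xi=\dot\xi=0\}$. Finally
$A\cdot B=\deg B>0$.
\end{proof}

For two points $x_1,x_2\in X$, let $U(x_1,x_2)\subset V$ be the net of sections
through both, and let $h_i$ be its member singular at $x_i$.

\begin{prop}\label{limit}
Let $x_1=x$, and let $x_2$ be the point $z=\epsilon(1,\lambda)$, with $\lambda$
general. For small $\epsilon\ne0$ the sections $h_1,h_2$ are well defined and
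distinct. As $\epsilon\to0$, the pencil $\sg{h_1,h_2}$ tends to a pencil
$\Lambda(\lambda)$ whose base scheme is finite, and is curvilinear of length at
least $4$ at $x$.

If $X$ is not a scroll, the coordinates can be chosen so that
$\Lambda(\lambda)\to\Lambda_x$ as $\lambda\to0$.
\end{prop}
\begin{proof}
Put $v=(1,\lambda)$. The sections singular at $x_2$ are spanned by the two
components of
$$\tilde\Phi=\Phi-\Phi(\epsilon v)-d\Phi_{\epsilon v}(z-\epsilon v).$$
So $h_1=\epsilon^{-2}\det(\Phi(\epsilon v),\Phi)$ and
$h_2=\epsilon^{-2}\det(\tilde\Phi(0),\tilde\Phi)$, where
\begin{align*}
\Phi(\epsilon v)&=\epsilon^2\Phi_2(v)+\epsilon^3\Phi_3(v)+O(\epsilon^4),\\
\tilde\Phi(0)&=\epsilon^2\Phi_2(v)+2\epsilon^3\Phi_3(v)+O(\epsilon^4).
\end{align*}
It follows that $h_1\to\det(\Phi_2(v),\Phi)$ and
$$(h_2-h_1)/\epsilon\longrightarrow
\det(\Phi_3(v),\Phi)-\det\bigl(\Phi_2(v),(d\Phi_2)_v(z)\bigr).$$
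Let $j=2$ in type I and $j=1$ in type II, and put
$c(\lambda)=\lambda^j\phi_3(v)-\chi_3(v)$. Then
\begin{equation}\label{Lambda}
\Lambda(\lambda)=\sg{\chi-\lambda^j\phi,\ \
c(\lambda)\phi-j\lambda^{3-j}(z_2-\lambda z_1)}.
\end{equation}
The first generator is a general member of $\Lambda_x$. The second is smooth at
$x$ and does not contain the $z_1$-axis. So the base scheme is finite by
Proposition~\ref{irred}, and curvilinear at $x$. Its length there is at least
$2+2$ by semicontinuity.

Suppose that $X$ is of type I. By \eqref{Lambda} it suffices that
$\chi_3(1,0)\ne0$. Let $\xi$ be the tangent hyperplane with square quadratic
part which continues $\chi$ to nearby points. Let $\mathbf x(s)$ be an integral
curve of the kernel of its quadratic part. Along this curve $\dot\xi$ is again a
tangent hyperplane, and $\dot\xi(\mathbf x'')=-\xi(\mathbf x''')$. If
$\chi_3(1,0)$ vanishes at all nearby points, then $\xi(\mathbf x''')=0$, so
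$\dot\xi$ is proportional to $\xi$. The hyperplane $\chi$ is then tangent along
a curve through $x$. By Proposition~\ref{unique} this cannot happen for both
$\phi$ and $\chi$, and we order the coordinates accordingly.

Suppose that $X$ is of type II. Let $(1,\mu(z))$, with $\mu(0)=0$, be the common
zero of the second fundamental form, so that
$\Phi_{z_1z_1}+2\mu\Phi_{z_1z_2}+\mu^2\Phi_{z_2z_2}=0$. The linear terms of this
identity show that $z_2^2$ divides $\chi_3$, and that
$\mu_{z_1}(0)=-3\phi_3(1,0)$. If $\phi_3(1,0)$ vanishes at all general points,
then every point of an integral curve of $(1,\mu)$ is a flex. These curves are
then lines, and $X$ is a scroll. Otherwise
$c(\lambda)=\phi_3(1,0)\lambda+O(\lambda^2)$ has a simple zero, and
\eqref{Lambda} tends to $\Lambda_x$.
\end{proof}

\section{A presentation of $G$}\label{sec:pres}

Put $G^*=\bar G$ if $X$ is not a scroll. If $X$ is a scroll, let $G^*$ be the
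quotient of $\bar G$ by the squares of the meridians.

\begin{theorem}\label{commute}
If $N\ge4$ and $n\ge5$, then disjoint meridians commute in $G^*$.
\end{theorem}

The idea is to let the projection vary. We find a line of pencils whose loops
generate a normal subgroup containing all the meridians which fix two given
sheets. We then let these two sheets come together, and check the commutation
locally along the line. Five propositions prepare for this.

The Grassmannian $\Gr(2,V)$ has dimension $6$. The pencils $\Lambda$ for which
$Z_\Lambda$ contains a nonzero tangent vector form an irreducible hypersurface
$\Delta$. Let $\Delta'\subset\Delta$ be the proper closed subset where
$Z_\Lambda$ is anything other than one double point and $n-2$ simple points. A
net $W\subset V$ without base points defines a map $X\to\Gr(2,W)\cong\CP^2$ with
fibres $Z_\Lambda$. Its branch curve is $\Delta\cap\Gr(2,W)$, and this
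intersection is transversal away from $\Delta'$.

Let $\Xi$ be the curve of Corollary~\ref{nonred}, and let $\Sigma$ be the set of
pencils which meet $\Xi$. Both may be empty. Put $e=\deg B$. For a general
$\Lambda\in\Sigma$, the multiple points of $Z_\Lambda$ are $e$ double points on
one curve $B$.

\begin{prop}\label{strata}
{\rm (a)} Every $4$-dimensional component of $\Delta'$ other than $\Sigma$ meets
$\Gr(2,W)$ for general $W$. At its general point, $Z_\Lambda$ has two double
points or one curvilinear triple point, and $\Gr(2,V)$ deforms it versally.

{\rm (b)} The only possible divisor of base point free nets with non-reduced
branch curve consists of the nets which contain some $\xi\in\Xi$. For its general
member, the only multiple component is the line of pencils through $\xi$.
\end{prop}
\begin{proof}
Let $\Sigma'$ be a $4$-dimensional component missed by the general net. We regard
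it as a family of lines in $\PP(V)$, none of which lies in a general plane. By
Schubert calculus, its lines in a general hyperplane $\PP^3$ form a nonempty
$2$-dimensional family. The dual family does not cover the dual $\PP^3$. So each
of its components consists of the lines in a plane, the only surface with a
$2$-dimensional family of lines. Thus there is a point $\xi\in\PP^3$ such that all
lines of $\PP^3$ through $\xi$ belong to $\Sigma'$.

As the hyperplane varies, these points cannot fill $\PP(V)$, for then
$\dim\Sigma'\ge4+2-1$. So such a point $\xi$ occurs for infinitely many
hyperplanes, and every line through it belongs to $\Sigma'$. There are infinitely
many such points, since a general hyperplane contains one. Each is a non-reduced
section, by Bertini's theorem. Hence $\Sigma'=\Sigma$. The rest of (a) follows
from the description of generic projections in Section~\ref{sec:cox}.

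A multiple component of a branch curve lies in $\Delta'$. The pairs
$\Lambda\subset W$ with $\Lambda$ in a component $\Sigma'$ of $\Delta'$ form an
irreducible variety of dimension $\dim\Sigma'+2\le6$. If it has curves as fibres
over a divisor of nets, then $\dim\Sigma'=4$ and its image is that divisor. So
$\Sigma'=\Sigma$ by (a). A general net through a point of $\Xi$ contains no other
point of $\Xi$, which proves (b).
\end{proof}

\begin{prop}\label{abelian}
Let $W_0$ be a general net containing a general $\xi\in\Xi$. Take a small disc
transversal to the line of pencils through $\xi$, at a general point. For a
generic net close to $W_0$, this disc contains $e$ branch points, and their
meridians generate an abelian subgroup $\cM\subset\bar G$.
\end{prop}
\begin{proof}
The generic nets near $W_0$ form a connected set, so it suffices to treat one of
them. Write $W_0=\sg{s_0,s_1,\xi}$, and put $u=s_1/s_0$ and $w=\xi/s_0$. We use
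the map $(u,w+\epsilon g)$, where $g=s_2/s_0$ for a general $s_2\in V$. The branch
points in a small disc of the line $u=u_0$ are $w=\epsilon g(q)+O(\epsilon^2)$,
where $q\in B$ and $u(q)=u_0$. Moving $u_0$ around loops permutes them
transitively, since $B$ is irreducible. This carries $\cM$ to itself by
conjugation in $\bar G$, and permutes the classes of its meridians accordingly.
So it suffices to show that one of these meridians is central in $\cM$.

Choose $p\in A\cap B$, and normalize so that $u(p)=0$. The section $u=0$ is a
general section through $p$. It is transversal to $B$ at $p$, and to $A+B$
elsewhere. Take a bidisc $D=\{|u|\le r,\ |w|\le r'\}$ with
$|\epsilon|\ll r'\ll r\ll1$. In $D$ the branch curve consists of a curve $S_p$
coming from a neighborhood of $p$, and of a graph $S_q$ over the $u$-disc for each
of the other points $q\in B\cap\{u=0\}$. The values $g(q)$ are distinct. So the
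graphs $S_q$, and the circle $S_p\cap\{|u|=r\}$, project into pairwise disjoint
small discs of the $w$-plane.

In local coordinates $(u,y)$ at $p$ we have $w=y^2\alpha$, where $\alpha(p)=0$ and
$y\nmid\alpha$. The curve $S_p$ is the image of $\{w_y+\epsilon g_y=0\}$, which is
a Milnor fibre of $w_y/g_y$. The germ $w_y=y(2\alpha+y\alpha_y)$ has a component
of multiplicity one, so its Milnor fibre is connected and $S_p$ is irreducible.
The second factor vanishes at $p$, and $w$ is not identically zero on any of its
components. So $S_p$ meets the horizontal disc $w=r'$.

We work in the fundamental group of the complement of the branch curve in $D$,
based at $(r,r')$. Let $\cH$ be the subgroup carried by the horizontal disc
$w=r'$. In the vertical disc $u=r$, choose a standard system of meridians
$\mu_p,\mu_q$, along paths which avoid the small discs of the other points. A
complex curve in a bidisc is a ribbon surface, by the maximum principle, so the
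group is generated by loops in $\partial D$. Hence it is generated by $\cH$,
$\mu_p$ and the $\mu_q$.

Let $q\ne p$. Slide the horizontal disc along the path of $\mu_q$, deform it to a
nearby translate of $S_q$, and move it once around $S_q$. During this motion it
misses all the graphs, and its boundary misses $S_p$. It can be kept transversal
to $S_p$, because failure of transversality is a proper analytic condition, and
because $S_q$ itself is transversal to $S_p$. Therefore $\mu_q$ commutes with
$\cH$.

The product of all the $\mu$'s is the circle $|w|=r'$. It normalizes $\cH$, since
the horizontal discs over this circle form a fibration. So $\mu_p$ normalizes
$\cH$ as well, and $\cH$ is normal. It contains a meridian of the irreducible
curve $S_p$, and hence contains $\mu_p$. Thus $\mu_p$ commutes with every $\mu_q$.
\end{proof}

Let $\cU$ be the variety of flags $\Lambda\subset W$, where $W$ is a net without
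base points and $\Lambda\notin\Delta$. Its fibre over a generic net gives a
homomorphism $\iota\colon\bar G\to\pi_1(\cU)$. The meridians of $\Delta$ form a
single conjugacy class in $\pi_1(\cU)$.

\begin{prop}\label{rho}
There is a homomorphism $\rho\colon\pi_1(\cU)\to\Aut(G^*)$ such that
$\rho(\iota(g))$ is conjugation by $g$. Every meridian of $\Delta$ is $\iota(m)$
for a meridian $m\in\bar G$.
\end{prop}
\begin{proof}
Over a Zariski open set of nets, $\cU$ is a topological fibre bundle. The
fundamental group of its total space acts on $\bar G$, preserving the set of
meridians, and it maps onto $\pi_1(\cU)$. This proves the second claim. For the
first, we check that a small loop around an omitted divisor of nets acts
trivially.

If the branch curve is reduced at a general point of the divisor, choose a line
transversal to it. This line stays transversal along the loop, and it carries
$\bar G$, so the action is trivial. Otherwise we are in the situation of
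Proposition~\ref{strata}(b). On a general line, the loop induces a braid
supported in the disc of Proposition~\ref{abelian}. The $e$ branch points there
return to their places, so the braid conjugates their meridians by elements of
$\cM$ and fixes the other generators. Since $\cM$ is abelian, the action is
trivial.
\end{proof}

Suppose that $Z_\Lambda$ is finite, and let $\cL(\Lambda)$ be the local
fundamental group of $\Gr(2,V)-\Delta$ at $\Lambda$. It is also the local group of
$\cU$ at any flag $\Lambda\subset W$ with $W$ base point free. These $W$ form a
connected set, so $\rho$ is defined on $\cL(\Lambda)$ up to conjugacy. For
$p\in Z_\Lambda$, let $\cL_p$ be the fundamental group of the complement of the
discriminant in a versal deformation of $(Z_\Lambda,p)$. For a curvilinear point
of length $k$ this is $\Br_k$. The next statement is in the spirit of the product
theorem of Oka and Sakamoto \cite{OS}.

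\begin{prop}\label{product}
The natural map $\cL(\Lambda)\to\prod_p\cL_p$ is onto, and takes the meridians
onto the meridians. The restriction of $\rho$ to $\cL(\Lambda)$ factors through
it.
\end{prop}
\begin{proof}
We use the following form of Zariski's theorem. Suppose that a hypersurface germ
in $\C^2\times\C^r$ meets $\C^2\times0$ in a reduced curve, and let
$D\subset\C^2$ be a small bidisc. Then for small general $\tau$, the complement of
the hypersurface in $D\times\{\tau\}$ has the same fundamental group as the local
complement. Indeed, write the equation as a Weierstrass polynomial in one general
coordinate of $\C^2$. Both groups are quotients of the same free group by braid
monodromy. Up to a unit, the discriminant is a Weierstrass polynomial in the other
coordinate. So a general disc in that coordinate generates the fundamental group
of its complement, and the two braid monodromy groups agree.

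Let $\Omega$ be a small neighborhood of $\Lambda$ in $\Gr(2,V)$. Add independent
polynomials to the two local equations at each $p$. This embeds $\Omega$ in a
larger parameter space $\Omega^+$, which maps submersively to the product of the
versal bases. Its local group is $\prod_p\cL_p$, and its discriminant cuts
$\Omega$ in the reduced hypersurface $\Delta$.

Choose a general bidisc through $\Lambda$ in $\Omega$. Let $D_1\subset\Omega$ be a
general small translate of it, and let $D_2\subset\Omega^+$ be a general, much
smaller, translate of $D_1$. These bidiscs compute $\cL(\Lambda)$ and
$\prod_p\cL_p$, with the same generating meridians. By Proposition~\ref{strata}(a),
the singular points of $D_1\cap\Delta$ outside $\Sigma$ are nodes and cusps which
persist in $D_2$. At a point of $D_1\cap\Sigma$ there are $e$ smooth branches,
which may separate in $D_2$. This replaces the local group there by a quotient
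with the same abelianization $\Z^e$.

By van Kampen's theorem, the kernel of $\cL(\Lambda)\to\prod_p\cL_p$ therefore
lies in the normal closure of the commutator subgroups of the local groups at
general points of $\Sigma$. Such a local group is generated by the loops in the
disc of Proposition~\ref{abelian}. So its image under $\rho$ is abelian.
\end{proof}

Moishezon's group $\widetilde{\Br}_k$ is the quotient of $\Br_k$ by the
commutator of two half-twists whose arcs cross transversally once. With
$\beta=\sigma_1\sigma_3$, this relation is $[\sigma_2,\beta^{-1}\sigma_2\beta]=1$.
Since $\sigma_2$ commutes with $\beta\sigma_2\beta$, it is equivalent to
$[\sigma_2,\beta^2]=1$. In $\widetilde{\Br}_k$, any two half-twists with disjoint
end points commute \cite[Lemma 3.3]{ADKY}.

\begin{prop}\label{versal}
Suppose that $X$ is not a scroll, and let $\cL_x$ be the group attached to
$(Z_{\Lambda_x},x)$ for general $x$. If a fibre of the versal deformation has a
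curvilinear point of length $k\ge4$, then the induced map $\Br_k\to\cL_x$ factors
through $\widetilde{\Br}_k$.
\end{prop}
\begin{proof}
The scheme is finite by Proposition~\ref{irred}. Applying the Morse lemma to a
nondegenerate member of $\Lambda_x$, we can write its ideal at $x$ as
$(yz,\,y^2+z^l)$ for some $l\ge2$. This ideal is weighted homogeneous, so we may
work in the whole affine base of the versal deformation. By openness of versality
it suffices to treat $k=4$.

For $l=2$ the singularity is isomorphic to $(y^2,z^2)$, with versal deformation
$$y^2+az+c=z^2+by+d=0 .$$
A curvilinear point of length $4$ requires $a\ne0$ or $b\ne0$, say $b\ne0$.
Eliminating $y$ gives the quartic $(z^2+d)^2+b^2(az+c)$. This identifies
$\{b\ne0\}$ with the product of $\C^*$ and the space of monic quartics without
cubic term. So the complement of the discriminant there has fundamental group
$\Z\times\Br_4$. Consider a small loop around $b=0$, with $a=0$ and $cd\ne0$. It
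is trivial in $\cL_x$. Along it the roots satisfy $z^2=-d\pm b\sqrt{-c}$, so its
braid component is conjugate to $\beta^2$. Hence the image of $\beta^2$ commutes
with that of $\Br_4$, as required.

For $l\ge3$ a versal deformation is
$$yz-a=y^2+by+z^l+c_{l-1}z^{l-1}+\dots+c_0=0 .$$
The fibres with a marked curvilinear point of length $4$ form a smooth variety of
pure codimension $3$, on which our assertion is locally constant. Its part in
$a=0$ has codimension at least $4$. For $a\ne0$ it is given by
$$z^{l+2}+c_{l-1}z^{l+1}+\dots+c_0z^2+abz+a^2=(z-r)^4p(z).$$
This is parametrized by $a,r\in\C^*$ and the monic polynomials $p$ of degree
$l-2\ge1$ with $p(0)=a^2r^{-4}$ and $p(r)\ne0$. So the variety is connected. The
singularity with $l=2$ occurs where $a=b=c_0=c_1=0$ and $c_2\ne0$. By the first
case the assertion holds near such a point, and so it holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commute}]
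Let $\cU_2\to\cU$ be the connected covering which records an ordered pair of
distinct points $x_1,x_2\in Z_\Lambda$. Consider the irreducible family of data
$\tau=(x_1,x_2,h,s_0)$, with $h\in\PP\sg{h_1,h_2}$ and $s_0\in V$. A general
$\tau$ defines a line of pencils
$$\ell_\tau=\{\Lambda: h\in\Lambda\subset U(x_1,x_2)\}.$$
For every $\Lambda\in\ell_\tau$ other than $\sg{h_1,h_2}$ we have
$h_1,h_2\notin\Lambda$, so $x_1$ and $x_2$ are simple points of $Z_\Lambda$. The
rule $\Lambda\mapsto(\Lambda\subset\Lambda+\C s_0,\,x_1,x_2)$ maps the complement
$\ell_\tau^\circ$ of finitely many punctures into $\cU_2$. Let
$\cN\subset\pi_1(\cU_2)$ be the image of $\pi_1(\ell_\tau^\circ)$.

We first show that $\cN$ is normal, by the usual argument for covering families
(compare \cite{Ko}). Over a Zariski open set of parameters, the curves
$\ell_\tau^\circ$ form a fibre bundle. Its total space maps dominantly to $\cU_2$.
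The general fibre of this map is irreducible, since $h=\Lambda\cap\sg{h_1,h_2}$ is
determined and $s_0$ runs through an open subset of $W$. So the fundamental group
of the total space maps onto $\pi_1(\cU_2)$, and $\cN$ is the image of a normal
subgroup.

Next we show that $\cN$ contains every meridian of $\Delta$ which fixes $x_1$ and
$x_2$. Consider the variety of triples $(\Lambda,x_1,x_2)$, where
$\Lambda\in\Delta-\Delta'$ and $x_1,x_2$ are distinct simple points of
$Z_\Lambda$. It is a finite covering of $\Delta-\Delta'$, so it has pure dimension
$5$. As $\cN$ is normal, it suffices that a general $\ell_\tau$ cross each of its
components transversally.

Suppose that a component does not dominate $X\times X$. Then its general fibre is
dense in the plane $\Gr(2,U(x_1,x_2))$. By Bertini's theorem, the line $x_1x_2$ is
then tangent to $X$ at the double point of $Z_\Lambda$. As $\Lambda$ is general in
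$\Delta$, this is a general tangent line, contradicting Proposition~\ref{irred}.
So for general $x_1,x_2$, each component cuts a curve in that plane. This curve
contains no line, since such a line would consist of the pencils through a
non-reduced section, and no such section passes through two general points. Hence
the curve is crossed transversally by a general line through the point
$\sg{h_1,h_2}$, as required.

We now let $x_2$ approach $x_1$. Fix a general $x$ and a small general $\lambda$,
and let $k\ge4$ be the length of $Z_{\Lambda(\lambda)}$ at $x$. We claim that
\begin{equation}\label{tilde}
\text{at $\Lambda(\lambda)$, the factor $\Br_k$ of Proposition~\ref{product} acts
through $\widetilde{\Br}_k$.}
\end{equation}
If $X$ is not a scroll, $\Lambda(\lambda)$ is close to $\Lambda_x$ by
Proposition~\ref{limit}. The claim then follows from Proposition~\ref{product} at
$\Lambda_x$ and Proposition~\ref{versal}. If $X$ is a scroll, the half-twists act
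by involutions, so $\Br_k$ acts through $S_k$.

Let $U_0=\sg{\phi,\chi,z_2-\lambda z_1}$ be the limit of the nets $U(x_1,x_2)$,
and let $\ell_0\subset\Gr(2,U_0)$ be a general line through $\Lambda(\lambda)$. A
pencil in $U_0$ has length greater than $2$ at $x$ exactly when it contains
$\chi-\lambda^j\phi$. So all pencils of $\ell_0$ other than $\Lambda(\lambda)$ have
length $2$ at $x$. The only base point of $U_0$ is $x$, and $n>2$. Hence $U_0$
defines a generically finite map, which contracts finitely many curves. It follows
that all pencils of $\ell_0$ have finite base schemes.

By Proposition~\ref{limit}, there is a sequence of general triples $(x_1,x_2,h)$
whose lines converge to $\ell_0$. Passing to a subsequence, we may assume that
their intersections with $\Delta$ converge to a finite subset of $\ell_0$. Now
choose $s_0$ very general. There are $n$ pencils $\Lambda\in\ell_0$ for which $s_0$
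vanishes at a point of $Z_\Lambda$. They are distinct, and they avoid that finite
set. Remove from $\ell_0$ small discs around these $n$ points and around
$\Lambda(\lambda)$, and call the remaining compact set $Y$.

At each point of $Y$, the double point $x$ contributes a direct factor $\Z$ in
Proposition~\ref{product}. For nearby flags in $\cU$, its positive generator
defines an automorphism $\alpha$ of $G^*$ which commutes with the local monodromy.
These automorphisms agree on overlaps. So they form a flat section of the bundle
of automorphism groups, on the part of $\cU$ near $Y$. Note that $\alpha=\rho(a)$
for a meridian $a$ which exchanges $x_1$ and $x_2$.

Take $\tau$ far along the sequence. We check that $\alpha$ commutes with the
images of generators of $\pi_1(\ell_\tau^\circ)$. For loops which stay near $Y$,
this follows from flatness. Each of the $n$ discs contains a single puncture of
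$\ell_\tau$, so it contributes only its boundary. There remain the loops around
the punctures near $\Lambda(\lambda)$. Since $\ell_\tau$ is a sphere, we may omit
the puncture $\sg{h_1,h_2}$. At the others, $x_1$ and $x_2$ are simple points. So
the $\Br_k$-component of such a loop is a product of half-twists and their
inverses, none having $x_1$ or $x_2$ as an end point. On the other hand, $\alpha$
is the image of a half-twist of $\Br_k$ with end points $x_1,x_2$. They commute by
\eqref{tilde}.

Thus $\rho(a)$ commutes with $\rho(\cN)$, and so with $\rho(m)$ for every meridian
$m$ disjoint from $a$. By conjugation this holds for every meridian $a$. By
Proposition~\ref{rho}, the image of $J$ in $G^*$ is central.

It remains to see that this central subgroup is trivial. Fix a meridian $a$. The
map $g\mapsto[a,g]$ is a homomorphism from the subgroup generated by the meridians
disjoint from $a$ to the center of $G^*$. Let $m,m'$ be adjacent meridians, both
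disjoint from $a$. By Proposition~\ref{stable} and \eqref{triple},
$m'=(mm')m(mm')^{-1}$ modulo $J$, so $[a,m]=[a,m']$ in $G^*$. Since $n-2\ge3$, any
two meridians disjoint from $a$ are joined by a chain of such pairs. So $[a,m]$
does not depend on $m$, and it suffices to find a node of $S$.

The pencils $\sg{h_1,h_2}$ have finite base schemes in general, so they form a
$4$-dimensional family in $\Delta'$. This family is not $\Sigma$, because two
general points do not lie on one curve $B$. By Proposition~\ref{strata}(a), $S$
has a node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presG}]
The first claim is Proposition~\ref{stable}. The kernel of $G\to\bar G$ is
generated by the product of the standard generators, which is central and has
nonzero linking number with $S$ (see \cite[Section 2]{ADKY}). So it meets $J$
trivially. If $N\ge4$ and $X$ is not a scroll, then $J=1$ by
Theorem~\ref{commute}.

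If $N=3$, then $G=\Br_n$ by \cite{Mo}, and $J\ne1$. Suppose that $N\ge4$ and $X$
is a scroll over a curve $T$. A finite $Z_\Lambda$ meets each line of the ruling in
at most one reduced point, so it embeds in $T$. This gives a homomorphism from
$\pi_1(\cU)$ to the mapping class group of $T$ with $n$ marked points. Apply the
surjectivity in Proposition~\ref{product} at $\Lambda(\lambda)$, together with
Proposition~\ref{rho}. We find two disjoint meridians of $\bar G$ which map to
half-twists along arcs crossing once. Their squares are Dehn twists along curves
with geometric intersection number $4$, so they do not commute. Hence $J\ne1$.
\end{proof}

\begin{cor}\label{solvable}
Let $n\ge5$ and $N\ge4$, and suppose that $X$ is not a scroll. Then
$\pi_1(\C^2-S)$ is a central extension of a subgroup of $\Pi\wr S_n$. It is
virtually solvable (respectively, virtually nilpotent) if and only if $\pi_1(X)$
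is.
\end{cor}
\begin{proof}
The kernel of $\cA_n(\Pi,\kappa)\to\Pi\wr S_n$ is central, and so is the kernel of
$\Pi\to\pi_1(X)$. Conversely, the finite index subgroup $G_1$ maps onto
$\pi_1(X)$; for solvability this direction is due to Liedtke \cite{Li}.
\end{proof}

\section{The structure of $C$}\label{sec:struc}

For a group $P$, let $C_n(P)$ be the quotient of $\cA_n(P,1)$ by the squares of
its generators.

\begin{proof}[Proof of Theorem \ref{main}]
The image of $J$ in $C$ is trivial. For $N\ge4$ this follows from
Theorem~\ref{commute}, since $C$ is a quotient of $G^*$. For $N=3$ it holds
because $\tilde\pi_1=S_n$. By Proposition~\ref{stable}, $C$ is obtained from
$\cA_n(\Pi,\kappa)$ by killing the squares of the generators and identifying
$\Gamma_j$ with $\Gamma_{j'}$. We apply Remark~\ref{quotient} to these relations.

The element $w_{23}(1)^2$ conjugates $w_{12}(\kappa)$ to $w_{12}(1)$, so the first
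relations kill $\kappa$. Modulo $\kappa$, write $\Psi(\Gamma_j)=w_{ik}(g)$ and
$\Psi(\Gamma_{j'})=w_{ik}(g')$. The $i$th diagonal entry $g{g'}^{-1}$ of their
product is represented by a boundary circle of the annulus over the $j$th disc. So
the identification kills $\delta_j$. The $\delta_j$ cut $f^{-1}(\ell)$ into $n$
spheres with holes, each containing one point of $H$. Hence $\eta$ lies in the
normal closure of $\kappa$ and the $\delta_j$. We conclude that
$C\cong C_n(\Pi_0)$.

Write $\Pi_0=F/F_0$, with $F$ free on $f_1,\dots,f_r$. We use the theorem of
Rowen, Teicher and Vishne \cite{RTV}, in the form given in \cite[Section 2]{Li}.
It states that for $n\ge5$, the subgroup $S_n\ltimes\cK(F,n)$ of $F\wr S_n$ is
generated by $S_n$ and the involutions $w_{12}(f_i)$, subject only to the following
relations. Among the transpositions and the $S_n$-conjugates of these involutions,
disjoint elements commute and adjacent ones satisfy the braid relation.

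These relations hold in $C_n(F)$. So the natural map $C_n(F)\to S_n\ltimes\cK(F,n)$
has a section. The section is onto by Remark~\ref{generate}, and the map is an
isomorphism. By Remark~\ref{quotient}, $C_n(\Pi_0)$ is the quotient of $C_n(F)$ by
the elements
$$w_{12}(r)\,w_{12}(1)=(r,r^{-1},1,\dots,1),\qquad r\in F_0 .$$
This quotient is $S_n\ltimes\tilde\cK(\Pi_0,n)$.
\end{proof}

\begin{rem}\label{veronese}
Theorem~\ref{main} fails for the Veronese surface, of degree $4$.
\end{rem}
\begin{proof}
In its standard degeneration, the three double lines form a triangle in one of the
four planes. Let $u_j\in C$ be the common image of $\Gamma_j$ and $\Gamma_{j'}$.
Loops which stay away from the images of the double lines are trivial in $C$. So
each van Kampen relation becomes a relation among the $u_j$ whose lines pass
through one point, of which there are at most two. Such a relation holds in $S_4$,
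and so it follows from $u_i^2=(u_iu_j)^3=1$. Hence $C$ maps onto the infinite
Coxeter group of type $\tilde A_2$, although $\Pi_0=1$.
\end{proof}

Let us return to $X=\T\times\T\subset\CP^8$, with the degeneration of \cite{ATV}.
The $\delta_j$ include the vanishing cycles of the two factors, so $\Pi_0$ is a
quotient of $\Z^2$. By Proposition~\ref{Pi0} it maps onto $\pi_1(X_0)=\Z^2$. Thus
$\Pi_0=\Z^2$, and $K_C=\tilde\cK(\Z^2,18)$ is a central extension of $\Z^{34}$ by
$H_2(\Z^2,\Z)=\Z$. Taking $F=\sg{x,y}$, the relations say that $[x_i,y_i]$ is
independent of $i$, which is the presentation found in \cite{ATV}. We can now also
describe the group before any relation is added.

\begin{prop}\label{TT}
For $X=\T\times\T\subset\CP^8$, the kernel of $\psi\colon\pi_1(\C^2-S)\to S_{18}$
is nilpotent of class exactly $2$.
\end{prop}
\begin{proof}
Let $a_i,b_i\in\Pi$ lift a standard basis of $\pi_1$ of the $i$th factor. The
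commutator of two such elements is given by the intersection numbers of the torus
they span with $R\sim3H$ and with $H$. So $a_1,b_1$ commute with $a_2,b_2$, and
$[a_1,b_1]=[a_2,b_2]$ is central.

Let $E=\Psi(\Ker\psi)\subset\Pi^{18}$. Let $E_i\subset E$ be generated by the
permutations of $(g,g^{-1},1,\dots,1)$, for $g=a_i,b_i$. Then $E$ is generated by
$E_1$, $E_2$ and central elements. The subgroups $E_1$ and $E_2$ commute, and
$[E_1,E_1]=[E_2,E_2]=[E,E]$. By Corollary~\ref{solvable}, $\Ker\psi$ is a central
extension of $E$. If an element commutes with two others modulo the center, it
commutes with their commutator. Each generator of $E$ centralizes $E_1$ or $E_2$,
so the preimage of $[E,E]$ is central in $\Ker\psi$. Finally, $\Ker\psi$ is not
abelian, since it maps onto $K_C$.
\end{proof}

The group $\pi_1(X_{\mathrm{Gal}})$ is a quotient of $\Ker\psi$ and maps onto
$K_C$, so it too has class $2$. In \cite{ATV2} its class is stated to be $3$. By
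Proposition~\ref{TT}, that value can only be an upper bound.

We end with the question raised in \cite{ATV}, whether $K_C$ has the same
abelianization as $\Ker(\pi_1(X_0)^n\to H_1(X_0))$. By Theorem~\ref{main}, the two
abelianizations are $(\Pi_0^{\ab})^{n-1}$ and $H_1(X_0)^{n-1}$. So they agree
exactly when the links in Proposition~\ref{Pi0} map trivially to $\Pi_0^{\ab}$. If
these links are simply connected, the stronger statement
$K_C\cong\tilde\cK(\pi_1(X_0),n)$ holds.

Some condition on the links is necessary, already for $\T\times\T$. The
homogeneous coordinate ring $\mathcal R$ of the above $X_0$ is the Stanley--Reisner
ring of a triangulated torus, so it has depth at least $2$. Hence
$\mathcal R/z\mathcal R$ is reduced for a general linear form $z$. Dividing the
coordinate $z$ by a parameter $s\to0$ degenerates $X_0$ to the reduced cone over
its section $z=0$. Applying this rescaling to $X_{s^r}$, with $r$ large, we obtain
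a degeneration of $\T\times\T$ to this cone, which is a union of $18$ planes with
no three through a line. The family of sections $z=0$ is unchanged. So the
vanishing cycles are the same, and $K_C^{\ab}=\Z^{34}$ as before. The cone,
however, is simply connected.

\end{document}
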